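\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\Ra}{\mathcal{R}}
\newcommand{\Ge}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\dbar}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

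\begin{document}

\title[Common range on the polydisk]{The common range of co-analytic Toeplitz operators on the polydisk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Helson asked which functions lie in the range of every non-zero co-analytic Toeplitz operator on the Hardy space of the disk. McCarthy showed that they are the functions with Taylor coefficients $O(e^{-c\sqrt n})$ for some $c>0$. We answer the question on the polydisk, in every dimension. A function lies in the common range if and only if this decay persists under powers of certain explicit Toeplitz operators attached to the points of the torus. In two or more variables the common range is not an algebra, and it is not determined by the moduli of the Taylor coefficients. We find the exact decay of the coefficients that guarantees membership, and we show that the one-variable answer is restored if only cyclic symbols are admitted.
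\end{abstract}

\subjclass[2020]{Primary 47B35; Secondary 32A35, 32A40}
\keywords{Toeplitz operators, common range, polydisk, Gevrey classes}
\maketitle

\section{Introduction}

\subsection{Co-analytic Toeplitz operators}
Let $\D$ be the unit disk and $\T$ its boundary. The Hardy space $H^2=H^2(\D^d)$ consists of the power series $f=\sum_\alpha \widehat f(\alpha)z^\alpha$ with square-summable coefficients, and is identified with a subspace of $L^2(\T^d)$. For $m$ in the algebra $H^\infty$ of bounded analytic functions on $\D^d$, the \textit{co-analytic Toeplitz operator} $T_{\conj m}$ is the adjoint of multiplication by $m$ on $H^2$. By the Riesz representation theorem, $f$ lies in its range if and only if
\begin{equation}\label{E:Range}
|\ip pf|\le C\|mp\|_2\quad\text{for all polynomials }p.
\end{equation}
The symbol $m$ is \textit{cyclic} if $mH^2$ is dense in $H^2$. This article is about the two intersections
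\[
\Ra:=\bigcap_{m\not\equiv0}\ran T_{\conj m},\qquad \Ra_c:=\bigcap_{m\text{ cyclic}}\ran T_{\conj m}.
\]

\subsection{Helson's question and McCarthy's theorem}
For $d=1$ the range of $T_{\conj m}$ depends only on the outer factor of $m$, so the two intersections coincide. Helson asked for their description in \cite{helson}. The answer, found by McCarthy in \cite{mccarthy}, is the Gevrey class
\[
\Ge:=\big\{f:\widehat f(\alpha)=O\big(\exp(-c\sqrt{|\alpha|})\big)\text{ for some }c>0\big\}.
\]

\begin{thm*}[\textbf{McCarthy}]
If $d=1$, then $\Ra=\Ra_c=\Ge$.
\end{thm*}

The proof depends on the fact that every bounded weight with integrable logarithm is the modulus of an outer function. In several variables this fails, and so does inner-outer factorization. To our knowledge neither intersection has been described on the polydisk for any $d\ge2$. We will describe both.

\subsection{Main results}
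Let $\Hp$ be the upper half-plane. To $\tau\in\T^d$ we attach the coordinates
\begin{equation}\label{E:Coord}
w_j=i\,\frac{\tau_j-z_j}{\tau_j+z_j},\qquad j=1,\dots,d,
\end{equation}
which map $\D^d$ onto $\Hp^d$ and $\tau$ to $0$. For $L>0$ and $j\ne l$ we set, with principal square roots,
\begin{equation}\label{E:Phi}
t_{jl}=\frac{\sqrt{w_j}-\sqrt{w_l}}{\sqrt{w_j}+\sqrt{w_l}},\qquad
\varphi_{jl}=\exp\big(it_{jl}-L(2-\conj{\tau_j}z_j-\conj{\tau_l}z_l)\big).
\end{equation}
Then $|t_{jl}|<1$ and $|\varphi_{jl}|<e$ in $\D^d$. On the torus, $|\varphi_{jl}|$ exceeds $1$ only where $w_j$ and $w_l$ have opposite signs, and for large $L$ only where both are small. For an array $k=(k_{jl})_{j\neq l}$ of non-negative integers we write $\varphi^k=\prod\varphi_{jl}^{k_{jl}}$ and $|k|=\sum k_{jl}$.

\begin{mainthm}\label{T:A}
A function $f\in H^2(\D^d)$ belongs to $\Ra$ if and only if for every $\tau\in\T^d$ and every $A>0$ there exist $L,c,C>0$ such that
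\begin{equation}\label{E:Test}
|\ip{z^\alpha\varphi^k}{f}|\le Ce^{-c\sqrt{|\alpha|}}\quad\text{whenever }k_{jl}^2\le A\min(\alpha_j,\alpha_l)\text{ for all }j\ne l.
\end{equation}
\end{mainthm}

The left-hand side is the modulus of a Taylor coefficient of $T_{\conj{\varphi^k}}f$. For $k=0$ the condition says that $f\in\Ge$, and for $d=1$ it says nothing else. Our second result measures how much more it says when $d\ge2$. Denote by $\alpha^*$ the second largest of the numbers $\alpha_1,\dots,\alpha_d$, counted with multiplicity.

\begin{mainthm}\label{T:B}
Let $d\ge2$ and let $\gamma_\alpha\ge0$ be square-summable. The following are equivalent.
\begin{enumerate}[(i)]
\item Every $f$ with $|\widehat f(\alpha)|\le\gamma_\alpha$ for all $\alpha$ belongs to $\Ra$.
\item There is $c>0$ such that $\gamma_\alpha=O\big(\exp(-c\sqrt{|\alpha|}-A\sqrt{\alpha^*})\big)$ for every $A>0$.
\end{enumerate}
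\end{mainthm}

No condition on the size of the coefficients can take the place of \eqref{E:Test}.

\begin{cor*}
Let $d\ge2$. The function $\sum_\alpha e^{-\sqrt{|\alpha|}}z^\alpha$ belongs to $\Ra$, but it ceases to do so when suitable coefficients change sign. Moreover, $\Ra$ is not closed under multiplication.
\end{cor*}

Only non-cyclic symbols are responsible for this behaviour.

\begin{mainthm}\label{T:C}
For every $d$ we have $\Ra_c=\Ge$.
\end{mainthm}

\subsection{Other common range results and comments}

\subsubsection{Sufficient conditions}
McCarthy identified the common range on the disk with the dual of the Smirnov class, which had been computed by Yanagihara in \cite{yanagihara}. On the polydisk the dual of the Smirnov class was found by Nawrocki in \cite{nawrocki}. Its members lie in $\Ra$, since the polynomials with $\|mp\|_2\le1$ form a bounded subset of that class. On the ball, Korenblum and McCarthy showed in \cite{km} that the corresponding condition is not necessary. They proved that a function of $z_1$ alone, with coefficients $O(\exp(-cn^{1/2+\eps}))$, lies in the common range on the Hardy space of the ball.

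\subsubsection{Cyclic symbols}
The closest earlier result is due to Aleman, Hartz, McCarthy and Richter. In \cite{ahmr} they characterized the common range of the adjoints of the cyclic multipliers of the Drury-Arveson space by a Gevrey condition. Theorem \ref{T:C} is the counterpart of their theorem. Their proof uses that the slices of a Drury-Arveson function lie in the Hardy space of the disk, a property which $H^2(\D^d)$ lacks. Their theorem does not cover non-cyclic symbols, which account for most of the work below.

\subsection{Outline of the paper and the methods}
In Section \ref{S:Closed} a closed graph argument, adapted from Malman and Seco \cite{ms}, shows that \eqref{E:Range} improves by an exponential factor when $f\in\Ra$. In Section \ref{S:Growth} we estimate the polynomials with $\|mp\|_2\le1$ near a point of the torus. Section \ref{S:Weights} converts \eqref{E:Test} into a bound for functions of that growth, by means of the theorems of H\"ormander and of Ohsawa and Takegoshi. The symbols which force \eqref{E:Test} are constructed in Section \ref{S:Symbols}. The main theorems are deduced in Section \ref{S:Proofs}, and Section \ref{S:Final} contains two questions.

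The letters $c$ and $C$ denote positive constants which may change from line to line, and $X\asymp Y$ means $cY\le X\le CY$. For $z\in\D^d$ we put $\delta_j=1-|z_j|$ and $\delta=\min_j\delta_j$.

\section{A closed graph argument}\label{S:Closed}

The Smirnov class $N^+$ consists of the quotients $b/a$ of bounded analytic functions on $\D$ with $a$ outer. With the metric $\int_\T\log(1+|h-h'|)$ it is an $F$-space. By Yanagihara's theorem \cite{yanagihara}, every continuous linear functional $\Lambda$ on $N^+$ satisfies $\Lambda(z^n)=O(e^{-c\sqrt n})$ for some $c>0$.

Malman and Seco observed in \cite[Section 5]{ms} that the solution $x$ of $T_{\conj a}x=T_{\conj b}g$ is a conjugate-linear function of the quotient $b/a$, and that its graph is closed. We apply their argument on an invariant subspace of $H^2(\D^d)$.

\begin{prop}\label{P:Gain}
Let $m\in H^\infty$ be non-zero. Suppose that $f$ lies in the range of $T_{\conj{m\,a(z_j)}}$ for every $j$ and every bounded outer function $a$ on $\D$. Then
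\[
|\ip{z^\alpha p}f|\le Ce^{-c\sqrt{|\alpha|}}\|mp\|_2\quad\text{for all $\alpha$ and all }p\in H^2 .
\]
\end{prop}

\begin{proof}
Let $\M$ be the closure of $mH^2$, and write $f=T_{\conj m}g$ with $g\in\M$. Fix $j$. For $b\in H^\infty(\D)$ let $S_b$ be multiplication by $b(z_j)$ on $\M$. If $a$ is outer, then $S_a$ has dense range, so $S_a^*$ is injective. By hypothesis there is $g_a\in\M$ with $\ip{mp}g=\ip pf=\ip{S_amp}{g_a}$ for all $p$. Thus $g=S_a^*g_a$.

For $h=b/a\in N^+$ put $\Gamma h=S_b^*g_a$. This is the unique solution of
\[
S_a^*\,\Gamma h=S_{ah}^*\,g .
\]
The operators involved commute, so by injectivity the equation holds for every outer denominator of $h$ once it holds for one. Taking common denominators, we see that $\Gamma:N^+\to\M$ is well defined and conjugate-linear.

Suppose that $h_n\to h$ and $\Gamma h_n\to x$. Along a subsequence, $\sum_n\int_\T\log(1+|h_n-h|)<\infty$. Let $a$ be outer with $1/|a|=(1+|h|)\prod_n(1+|h_n-h|)$ on $\T$. Then $|ah_n|\le1$, and $ah_n\to ah$ almost everywhere. Hence $S_a^*\Gamma h_n=S_{ah_n}^*g\to S_{ah}^*g$ weakly, and $x=\Gamma h$. By the closed graph theorem for $F$-spaces, $\Gamma$ is continuous.

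By Yanagihara's theorem the closed, convex, symmetric sets
\[
\{x\in\M:|\ip x{\Gamma z^n}|\le Ne^{-\sqrt n/N}\text{ for all }n\},\qquad N=1,2,\dots,
\]
cover $\M$. By Baire's theorem one of them contains a ball about $0$. Therefore $\|S_{z^n}^*g\|=\|\Gamma z^n\|\le Ce^{-c\sqrt n}$. Since $\ip{z^\alpha p}f=\ip{z^\alpha mp}g$, it remains to use this for an index $j$ with $\alpha_j\ge|\alpha|/d$.
\end{proof}

\section{Growth near the torus}\label{S:Growth}

In this section $m\in H^\infty$ is non-zero, $\|m\|_\infty\le1$, and
\[
V(z):=\sup\{\log^+|p(z)|:p\text{ a polynomial},\ \|mp\|_2\le1\}.
\]
The main result is the estimate of $V$ in Proposition \ref{P:Growth}.

\subsection{The growth estimate}
Fix $\tau\in\T^d$ and use the coordinates \eqref{E:Coord}. Write
\[
w_j=x_j+iy_j=|w_j|e^{i\theta_j},\quad y_*=\min_jy_j,\quad |w|=\max_j|w_j|,\quad U_r=\{w\in\Hp^d:|w|<r\}.
\]
On $U_1$ we have $\delta_j/4\le y_j\le2\delta_j$. For a pair $\nu=\{j,l\}$ with $j<l$ we put
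\[
s_\nu=\log w_j-\log w_l,\qquad G_\nu=|\Im s_\nu|=|\theta_j-\theta_l|,\qquad D_\nu=|\Re s_\nu|+\log\frac{y_j+y_l}{y_*}.
\]
A \textit{gauge} is a bounded non-increasing function $\omega:\R\to(0,\infty)$ which tends to $0$ at $+\infty$ and satisfies
\begin{equation}\label{E:Gauge}
\omega(D-u)\le e^u\omega(D),\qquad u\ge0 .
\end{equation}
A function $\omega$ with all these properties except \eqref{E:Gauge} is dominated by the gauge $\sup_{u\ge0}e^{-u}\omega(D-u)$.

\begin{prop}\label{P:Growth}
There is a gauge $\omega$, depending on $m$ and $\tau$, such that on $U_1$
\[
y_*V\le\omega\Big(\log\frac1{|w|}\Big)+\sum_\nu\omega(D_\nu)G_\nu^2 .
\]
\end{prop}

We first prove a qualitative version, Lemma \ref{L:Rough}, and afterwards obtain the squares.

\subsection{Two consequences of subharmonicity}
Let $\varrho(w,w')$ be the largest of the pseudo-hyperbolic distances between $w_j$ and $w_j'$. Put $\Delta(w,\sigma)=\{w':\varrho(w,w')\le\sigma\}$ and
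\[
\kappa(w,w')=1-\varrho(w,w')^2=\min_j\frac{4y_jy_j'}{|w_j'-\conj{w_j}|^2}.
\]
These notions are conformally invariant, and we use them in $\D^d$ as well.

\begin{lem}\label{L:Sub}
Let $F$ and $p$ be analytic in $\Hp^d$, let $|F|\le1$, and let $|F|\le e^{-\beta}$ on $\Delta(w,\sigma)$, where $\beta\ge0$.
\begin{enumerate}[(i)]
\item For every $w'$ we have $|F|\le\exp(-c_\sigma\beta\kappa(w,w'))$ on $\Delta(w',1/2)$.
\item If $|Fp|\le Me^{-\beta}$ on $\Delta(w,\sigma)$, then for every $w'\in\Delta(w,\sigma/2)$
\[
\log|p(w)|\le\log M+3^d\big(-\beta-\log|F(w')|\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Pass to $\D^d$ with $w$ at the origin. If $\varrho=\varrho(0,z)\ge\sigma$, the three circles theorem on the slice through $z$ gives $\log|F(z)|\le-\beta\log\varrho/\log\sigma$. Part (i) follows, because $\log(1/\varrho)\ge(1-\varrho^2)/2$ and $\kappa(0,z)\ge\kappa(0,w')/3$ on $\Delta(w',1/2)$.

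For (ii), let $U\ge0$ be the Poisson integral in $\sigma\D^d$ of $-\beta-\log|F|$. Then $\log|p(0)|\le\log M+U(0)$. Moreover $U(0)\le3^dU(w')$ by Harnack's inequality, and $U\le-\beta-\log|F|$.
\end{proof}

Put $v(z)=-\log\sup_{\Delta(z,1/4)}|m|$. Since $|mp|\le\delta^{-d/2}\|mp\|_2$, the lemma gives
\begin{equation}\label{E:v}
V(z)\le C\big(1+\log(1/\delta(z))+v(z)\big),\qquad -\log|m(z')|\ge c\,v(z)\kappa(z,z').
\end{equation}
Fixing $z'$ with $m(z')\ne0$, we conclude that
\begin{equation}\label{E:Crude}
V\le C/\delta .
\end{equation}

\subsection{Exponential decay at a boundary point}
Put $W_j=-1/w_j$, so that $\tau$ lies at infinity. For an analytic function $F$ of $W\in\Hp^d$ with $|F|\le1$, and for $Y\in[0,\infty)^d$, let
\[
a_F(Y)=\sup\{a\ge0:|F(Z+itY)|\le e^{-at}\text{ for all }Z\in\Hp^d,\ t>0\}.
\]
The function $a_F$ is positively homogeneous and upper semicontinuous. It is finite unless $F\equiv0$.

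\begin{lem}\label{L:PW}
If $p$ is a polynomial with $\|mp\|_2\le1$, and $W=Z+itY$ with $Z\in\Hp^d$ and $t>0$, then
\[
|mp(W)|\le Ce^{-a_m(Y)t}\prod_j|W_j+i|(\Im Z_j)^{-1/2}.
\]
\end{lem}

\begin{proof}
Put $a=a_m(Y)$. The function $E=mp/\prod_j(W_j+i)$ has norm at most $C$ in the Hardy space of $\Hp^d$. As $p/\prod_j(W_j+i)$ also lies in that space, $\|E(\cdot+itY)\|=O(e^{-at})$. By Plancherel's theorem, the Fourier transform of $E$ vanishes where $\xi\cdot Y<a$. Hence $\|E(\cdot+itY)\|\le e^{-at}\|E\|$, and we evaluate at $Z$.
\end{proof}

\subsection{Aligned sequences}
Consider a sequence $w=w^n\to0$ in $\Hp^d$. We usually suppress the index $n$. Along a subsequence, the arguments $\theta_j$ converge, and the quotient of any two of the numbers $y_1,\dots,y_d,|w_1|,\dots,|w_d|$ converges in $[0,\infty]$. Assume that this is the case.

Call the index $j$ \textit{active} if $y_j\asymp y_*$. The relation $|w_j|\asymp|w_l|$ divides the active indices into \textit{groups}. The group with $|w_j|\asymp y_*$, if there is one, is \textit{central}. The other groups are \textit{tangential}, and in them $\theta_j$ tends to $0$ or $\pi$. The sequence is \textit{aligned} if within each group all the arguments have the same limit.

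Let the sequence be aligned, and let $h=h_n>0$ be such that $h/y_*$ has a finite positive limit. Then
\begin{equation}\label{E:Y}
hW\to\Lambda_0Y,\qquad \Im\Lambda_0=1,\quad Y\in[0,\infty)^d,
\end{equation}
and $Y_j>0$ exactly when $j$ is central. If $Y=0$ we take $\Lambda_0=i$. The next lemma is of Julia's type. For related results on non-tangential approach in the polydisk, see \cite{abate} and \cite{amy}.

\begin{lem}\label{L:Julia}
Let $F$ be analytic in $\Hp^d$ with $|F|\le1$, and let $w^n$ be aligned. If $|F|\le e^{-b/h_n}$ on $\Delta(w^n,\sigma)$ for all large $n$, then $b\le a_F(Y)$.
\end{lem}

\begin{proof}
We use induction on the number of tangential groups, for all dimensions at once. Suppose that $a=a_F(Y)<b$. Let $J$ be the central group, possibly empty, and let $\widetilde W$ denote the variables outside $J$. For $Z\in\Hp^J$ put
\[
G(W_0,\widetilde W)=F(Z+W_0Y_J,\widetilde W)\,e^{-iaW_0},\qquad W_0\in\Hp .
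\]
Then $|G|\le1$. In the sequence $w^n$, replace the central coordinates by the single coordinate $w_0=-h/\Lambda_0$, and call the result $\tilde w^n$. By \eqref{E:Y} there are $\sigma',b'>0$, independent of $Z$, such that $|G|\le e^{-b'/h}$ on $\Delta(\tilde w^n,\sigma')$ for large $n$. We claim that
\begin{equation}\label{E:Claim}
a_G(1,0,\dots,0)\ge c,
\end{equation}
with $c>0$ independent of $Z$. This gives $|F(Z+itY_J,\widetilde W)|\le e^{-(a+c)t}$ for all $Z$, $\widetilde W$ and $t$, contrary to the definition of $a$.

If there are no tangential groups, then $y_j/h\to\infty$ for $j\notin J$. For fixed $w'$ we therefore have $\kappa(\tilde w^n,w')/h\to4|\Lambda_0|^{-2}\Im W_0'$, and \eqref{E:Claim} follows from Lemma \ref{L:Sub}(i).

Otherwise, let $I$ be the tangential group with the smallest moduli, and let $R=|w_j|$ for a fixed $j\in I$. Then $R\to0$ and $R/h\to\infty$. For large $n$ the numbers $x_j$, $j\in I$, have a common sign $\pm$. Fix $0<\eta<1/2$ and define a new sequence by
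\begin{gather*}
w_0'=\eta^2R(\pm1+i\eta),\qquad w_j'=|x_j|(\pm1+i\eta)\quad(j\in I),\\
w_j'=w_j+i\eta R\min(y_j/h,R^{-1/2})\quad(j\notin I\cup J).
\end{gather*}
For large $n$, the terms in the minimum defining $\kappa(\tilde w,w')$ are at least $y_0/(\eta R)$, $y_j/(\eta|x_j|)$ and $(1+\eta R/h)^{-1}$, respectively. By Lemma \ref{L:Sub}(i),
\[
|G|\le\exp\big(-c/(\eta R)\big)\quad\text{on }\Delta(w',1/2)
\]
for large $n$, with $c$ independent of $\eta$ and $Z$.

The sequence $w'$ tends to $0$, and $y_*'\asymp R$. Its central group is $\{0\}\cup I$, and there the arguments are equal. Inactive indices remain inactive. The other tangential groups, and the limits of their arguments, are unchanged. So a subsequence is aligned and has one tangential group fewer. Moreover,
\[
R\Im W'\to\frac{(1,\eta^2\xi,0)}{\eta(1+\eta^2)},\qquad \xi_j=\lim R/|x_j|\quad(j\in I).
\]
The induction hypothesis gives $a_G(1,\eta^2\xi,0)\ge c$. Letting $\eta\to0$, we obtain \eqref{E:Claim}.
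\end{proof}

\begin{lem}\label{L:Rough}
Let $D_*$ be the smallest of $\log(1/|w|)$ and the numbers $D_\nu$ with $G_\nu\ne0$. There is a gauge $\omega$ such that $y_*V\le\omega(D_*)$ on $U_1$.
\end{lem}

\begin{proof}
By \eqref{E:Crude}, $y_*V$ is bounded on $U_1$. So if the lemma fails, there is a sequence with $D_*\to\infty$ and $y_*V\ge\eps>0$. Since $D_\nu$ is bounded for pairs within a group, a subsequence is aligned. Take $h=y_*$, $a=a_m(Y)$, $0<\sigma<1/4$ and $t=(1-3\sigma)/h$.

On $\Delta(w^n,\sigma)$ we have $|W_j|\le C/h$ and $\Im W_j\ge(1-2\sigma)\Im W_j^n$, where $\Im W^n_j\ge h$. For large $n$, every point of this set therefore has the form $Z+itY$ with $\Im Z_j\ge\sigma h/2$. Hence $|m|\le e^{-at}$ there, and by Lemma \ref{L:PW} also $|mp|\le C_\sigma h^{-2d}e^{-at}$ whenever $\|mp\|_2\le1$.

By Lemma \ref{L:Julia}, for infinitely many $n$ there is a point of $\Delta(w^n,\sigma/2)$ at which $|m|\ge e^{-(a+\sigma)/h}$. For these $n$, Lemma \ref{L:Sub}(ii) gives $y_*V\le o(1)+3^d\sigma(1+3a)$. This is a contradiction if $\sigma$ is small.
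\end{proof}

\subsection{Proof of the growth estimate}

\begin{proof}[Proof of Proposition \ref{P:Growth}]
For a set $P$ of pairs, let $D_P$ be the smallest of $\log(1/|w|)$ and the numbers $D_\nu$, $\nu\notin P$. We prove by induction on the size of $P$ that, for some gauge,
\begin{equation}\label{E:BP}
y_*V\le\omega(D_P)+\Sigma\quad\text{on }U_1,\qquad\text{where }\Sigma=\sum_{\nu\in P}\omega(D_\nu)G_\nu^2 .
\end{equation}
For empty $P$ this follows from Lemma \ref{L:Rough}, and for the set of all pairs it is the proposition. Let $P$ be non-empty, and let $\omega$ serve in Lemma \ref{L:Rough} and for all proper subsets of $P$. Then
\begin{equation}\label{E:Ind}
y_*V\le\omega(D_P)+\omega(D_\nu)+\Sigma\qquad\text{for each }\nu\in P.
\end{equation}
Fix $w\in U_1$. Choose $\nu_0\in P$ with the largest $G_\nu$, and put $g=\max(G_{\nu_0},|w|^{1/2})$. If $g\ge1/(20d)$, then \eqref{E:BP} holds at $w$ with a fixed multiple of $\omega$, by \eqref{E:Ind} or by \eqref{E:Crude}. So we may assume that $R=1/(10dg)>2$.

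We construct an analytic half-disk through $w$, on whose diameter $G_\nu=0$ for all $\nu\in P$. Regard $P$ as a graph on $\{1,\dots,d\}$. In each component select an argument $\theta_l$ with the smallest sine, and let $\vartheta_j$ be the argument selected in the component of $j$. Put $\phi_j=\theta_j-\vartheta_j$ and $K=\max_j\sin\theta_j/\sin\vartheta_j$. For $|\zeta|\le R$ and $h=\Im\zeta\ge0$ define $w'=w'(\zeta)$ by
\[
w_j'=|w_j|\,\lambda_j\,e^{\phi_j\zeta},\qquad \lambda_j=\cos\vartheta_j+\frac{\zeta+i}2\sin\vartheta_j .
\]
Then $w'(i)=w$ and $|\phi_j\zeta|\le1/10$. By concavity of the sine, $\phi_j\cos\vartheta_j\ge\sin\theta_j-\sin\vartheta_j\ge0$. Hence
\begin{align*}
\Im(\lambda_je^{i\phi_jh})&=\frac{\sin\vartheta_j}2\big((1+h)\cos\phi_jh+\Re\zeta\,\sin\phi_jh\big)+\cos\vartheta_j\sin\phi_jh\\
&\ge\tfrac14(\sin\vartheta_j+h\sin\theta_j).
\end{align*}
It follows that $y_j'\ge\mu y_j$ for all $j$, where $\mu=(h+1/K)/5$. Also $|w'|\le(3+R)g^2<1$, so $w'\in U_1$. We have
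\[
c(1+|\zeta|)^{-1}\le|\lambda_j|\le C(1+|\zeta|),
\]
where the lower bound follows from $|\lambda_j|\ge\frac12\sin\vartheta_j$ and $|\lambda_j|\ge1-\frac12|\zeta-i|\sin\vartheta_j$. Write $y_*'=\mu y_*e^u$ with $u\ge0$. Since $\lambda_j$ is the same throughout a component, we obtain
\begin{gather*}
D_P'\ge D_P-u-2\log(1+|\zeta|)-C,\\
D_\nu'\ge D_\nu-u-C,\qquad G_\nu'=hG_\nu\qquad(\nu\in P).
\end{gather*}
We apply Lemma \ref{L:Rough} on the diameter and \eqref{E:Ind} on the arc. In view of \eqref{E:Gauge}, this gives
\[
y_*V(w')\le
\begin{cases}
CK\,\omega\big(D_P-2\log(1+|\zeta|)\big), & h=0,\\[2pt]
Ch^{-1}\big(R^2\omega(D_P)+\omega(D_{\nu_0})+R^2\Sigma\big), & |\zeta|=R,
\end{cases}
\]
where unprimed quantities are evaluated at $w$. The harmonic measure of the half-disk at $i$ has density at most $(1+\zeta^2)^{-1}$ on the diameter and, by reflection, at most $ChR^{-3}$ on the arc. Note also that $R^{-2}\omega(D_{\nu_0})\le C(\Sigma+e^{-D_P})$. As $\log|p(w'(\zeta))|$ is subharmonic, we conclude that
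\begin{equation}\label{E:K1}
y_*V(w)\le K\omega_1(D_P)+C\Sigma ,
\end{equation}
where $\omega_1$ is a gauge independent of $w$. That it may be taken to tend to $0$ follows from dominated convergence in the integral over the diameter.

It remains to remove $K$. For $\nu=\{j,l\}$ we have $\sin\theta_j/\sin\theta_l\le e^{D_\nu}$. Following a path in the graph, we find $\nu\in P$ with $D_\nu\ge d^{-1}\log K$. By \eqref{E:Ind},
\begin{equation}\label{E:K2}
y_*V(w)\le\omega(D_P)+\omega(d^{-1}\log K)+\Sigma .
\end{equation}
Use \eqref{E:K1} if $K\le\omega_1(D_P)^{-1/2}$, and \eqref{E:K2} otherwise. In both cases $y_*V-C\Sigma$ is at most a fixed bounded non-increasing function of $D_P$ which tends to $0$. This proves \eqref{E:BP}.
\end{proof}

\section{Test functions and weighted spaces}\label{S:Weights}

In this section $\tau$ is fixed, and $f$ satisfies the condition of Theorem \ref{T:A} at $\tau$. In particular $f\in\Ge$. An analytic function $q$ on $\D^d$ has \textit{polynomial growth} if $\sup\delta^M|q|<\infty$ for some $M$. For such $q$ we define $\ip qf=\sum\widehat q(\alpha)\conj{\widehat f(\alpha)}$. By Cauchy's estimates this functional is continuous in each of the norms $\sup\delta^M|q|$. Our goal is Proposition \ref{P:Local}.

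\subsection{Cutoffs and weights}
A \textit{cutoff} is a product $\chi=\prod_j\chi_j(z_j)$, where $\chi_j\in C_c^\infty(\C)$ and
\begin{equation}\label{E:Flat}
|\dbar\chi_j(\zeta)|\le C\exp\big(-c(1-|\zeta|)^{-2}\big),\qquad\zeta\in\D .
\end{equation}
These are almost analytic functions in the sense of Dyn'kin \cite{dynkin}. There are finite partitions of unity on $\T^d$ by cutoffs with arbitrarily small supports. Indeed, let $\rho$ be smooth, equal to $1$ near $0$ and supported in $[-1/10,1/10]$. The function
\[
\exp\big(-(a^2-\theta^2)^{-2}\big)\,\rho\Big(\frac{\Im\theta}{a^2-(\Re\theta)^2}\Big),\qquad \zeta=e^{i\theta},\quad|\Re\theta|<a<1,
\]
extended by zero, satisfies \eqref{E:Flat}. Take finitely many rotations of it whose sum is positive on $\T$. Divide each by the sum, multiply by a smooth function which equals $1$ near $\T$ and is supported close to $\T$, and form products over the variables.

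In one variable put
\[
\Pi_\chi p(z)=\chi(z)p(z)-\frac1\pi\int_\D\frac{p(\zeta)\dbar\chi(\zeta)}{z-\zeta}\,dA(\zeta),
\]
which is analytic in $\D$. In $d$ variables we apply this operator in each variable. If $p$ is a polynomial, the Cauchy-Pompeiu formula shows that $\Pi_\chi p$ is the projection of $\chi p\in L^2(\T^d)$ onto $H^2$.

For $r\le1$, let $\A(U_r)$ consist of the analytic functions $p$ on $U_r$ with $y_*^Mp\in L^2(U_r)$ for some $M$. If $|w|<r$ on $\supp\chi$, then $\Pi_\chi$ maps $\A(U_r)$ into the functions of polynomial growth on $\D^d$. Given $\eps>0$ and gauges $\omega_\nu$, we put
\begin{equation}\label{E:Psi}
\Psi=\frac1{y_*}\Big(\eps+\sum_\nu\omega_\nu(D_\nu)G_\nu^2\Big),\qquad \|p\|_\Psi^2=\int_{U_r}|p|^2e^{-2\Psi}.
\end{equation}

\begin{prop}\label{P:Local}
For every choice of gauges $\omega_\nu$ there are $\eps,r_0>0$ with the following property. If $r\le r_0$ and $\chi$ is a cutoff with $|w|<r$ on its support, then
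\[
|\ip{\Pi_\chi p}f|\le C\|p\|_\Psi,\qquad p\in\A(U_r).
\]
\end{prop}

We need two classical theorems. Let $\Omega\subset\C^n$ be bounded and pseudoconvex, and let $\psi$ be plurisubharmonic in $\Omega$. The constants below do not depend on $\psi$.
\begin{enumerate}[(a)]
\item (H\"ormander \cite[Theorem 4.4.2]{hormander}.) If $g$ is a $\dbar$-closed $(0,1)$-form with $\int_\Omega|g|^2e^{-2\psi}<\infty$, then $\dbar u=g$ has a solution with $\int_\Omega|u|^2e^{-2\psi}\le C\int_\Omega|g|^2e^{-2\psi}$.
\item (Ohsawa-Takegoshi \cite{ot}.) If $H$ is a complex hyperplane and $q$ is analytic on $\Omega\cap H$ with $\int_{\Omega\cap H}|q|^2e^{-2\psi}<\infty$, then $q$ has an analytic extension $Q$ with $\int_\Omega|Q|^2e^{-2\psi}\le C\int_{\Omega\cap H}|q|^2e^{-2\psi}$.
\end{enumerate}
The functions \eqref{E:Phi} are related to \eqref{E:Psi} through the identity $t_{jl}=\pm\tanh(s_\nu/4)$ and the estimate
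\begin{equation}\label{E:tanh}
|\Im\tanh(s/4)|=\frac{|\sin(\Im s/2)|}{\cosh(\Re s/2)+\cos(\Im s/2)}\asymp|\Im s|\,e^{-|\Re s|/2},\qquad|\Im s|<\pi .
\end{equation}
We also use that $x^2/y$ is convex for $y>0$, increasing in $x\ge0$ and decreasing in $y$. Consequently $\phi^2/\rho$ is plurisubharmonic whenever $\phi\ge0$ is plurisubharmonic and $\rho>0$ is concave.

\subsection{Expansion in test functions}

\begin{lem}\label{L:Expand}
Let $A>0$ and $A'=16(16A+1)^2$. Suppose that \eqref{E:Test} holds with $A'$ in place of $A$, and with constants $L$ and $c$. Then there is $\eps>0$ such that $\ip qf$ is bounded on the set of functions $q$ of polynomial growth which satisfy
\[
\log|q|\le\frac\eps\delta+A\sum_{j\ne l}\frac{(\log^+|\varphi_{jl}|)^2}{\delta_j+\delta_l}.
\]
\end{lem}

\begin{proof}
We use Oka's device of treating the $\varphi_{jl}$ as independent variables $u_{jl}$. On $\Omega=\D^d\times\{u:|u_{jl}|<e^2\}$ consider, for $\eps\le1$, the plurisubharmonic functions
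\[
\psi_n=n\eps\log\Big(1+\frac1{n\delta}\Big)+A\sum_{j\ne l}\frac{(\log^+|u_{jl}|)^2}{\delta_j+\delta_l+1/n}.
\]
They increase to $\psi=\eps/\delta+A\sum(\log^+|u_{jl}|)^2/(\delta_j+\delta_l)$, and $\psi_n-n\eps\log(1/\delta)$ is bounded for each $n$. By dominated convergence there is $n$, depending on $q$, such that $\int_{\D^d}|q|^2e^{-2\psi_n(z,\varphi(z))}\le2\pi^d$. The change of variables $(z,u)\mapsto(z,u-\varphi(z))$ preserves volume and takes the graph of $\varphi$ to a linear subspace. Repeated use of (b) gives
\[
Q=\sum c_{\alpha,k}z^\alpha u^k,\qquad Q(z,\varphi(z))=q(z),\qquad\int_\Omega|Q|^2e^{-2\psi_n}\le C,
\]
with $C$ independent of $q$. The monomials are orthogonal for this weight, so
\begin{equation}\label{E:Coef}
|c_{\alpha,k}|^2\int_\Omega|z^\alpha u^k|^2e^{-2\psi_n}\le C .
\end{equation}
In particular $|c_{\alpha,k}|\le C_n(1+|\alpha|)^{C_n}e^{-3|k|/2}$. Hence $q=\sum c_{\alpha,k}z^\alpha\varphi^k$ converges absolutely in one of the norms $\sup\delta^M|\cdot|$, and it may be paired with $f$ term by term.

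We now estimate the terms uniformly in $q$. Given $\alpha$ and $k$, call $(j,l)$ \textit{large} if $k_{jl}^2>A'\min(\alpha_j,\alpha_l)$. Write $k=k'+k''$, where $k''$ consists of the large entries. For each large $(j,l)$, mark an index at which the minimum is attained. Put
\[
h_j=\tfrac14(1+\alpha_j)^{-1/2}\ \text{ for marked $j$},\qquad h_j=\tfrac14\eps^{1/2}(1+|\alpha|)^{-1/2}\ \text{ for the other }j.
\]
In \eqref{E:Coef} replace $\psi_n$ by $\psi$, and integrate only over the set where
\[
h_j<\delta_j<2h_j,\qquad |u_{jl}|>e^{3/2}\ \text{ for large $(j,l)$},\qquad 1-\frac1{k_{jl}+2}<|u_{jl}|<1\ \text{ otherwise}.
\]
On this set $|z_j|^{\alpha_j}\ge e^{-4h_j\alpha_j}$ and $\eps/\delta\le4\sqrt{\eps(1+|\alpha|)}$, and its volume is at least $c(1+|\alpha|)^{-C}$. Thus
\[
\log|c_{\alpha,k}|\le C\log(2+|\alpha|)+5\sqrt{\eps|\alpha|}+\sum_{\text{large}}\Big((16A+1)\sqrt{1+\min(\alpha_j,\alpha_l)}-\tfrac32k_{jl}\Big).
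\]
By the choice of $A'$, the last sum is at most $C-\frac54|k''|$.

Next, expand $\varphi^{k''}$ in its Taylor series, whose coefficients are bounded by $e^{|k''|}$. Since \eqref{E:Test} applies to $k'$ and every $\alpha+\beta$, we get
\[
|\ip{z^\alpha\varphi^k}f|\le Ce^{|k''|}\sum_\beta e^{-c\sqrt{|\alpha+\beta|}}\le Ce^{|k''|}e^{-c\sqrt{|\alpha|}/2}.
\]
For each $\alpha$ there are at most $C(1+|\alpha|)^C$ possible arrays $k'$. So if $5\sqrt\eps<c/2$, then $\sum|c_{\alpha,k}\ip{z^\alpha\varphi^k}f|$ is bounded independently of $q$.
\end{proof}

\subsection{Splitting off one gauge}
Call a gauge \textit{exponential} if it is a multiple of $\min(1,e^{-D})$. Lemma \ref{L:Expand} will take care of exponential gauges, and the next lemma reduces the general case to them.

\begin{lem}\label{L:Split}
There is an absolute constant $C_0$ with the following property. Let $\Psi$ be as in \eqref{E:Psi}, let $\nu_0$ be a pair and let $S>0$. Every $p\in\A(U_r)$ can be written as $p_1+p_2$ with $p_i\in\A(U_r)$ and $\|p_i\|_{\Psi_i}\le C\|p\|_\Psi$. Here $\Psi_i$ has the form \eqref{E:Psi} with the gauges $C_0\omega_\nu$ for $\nu\ne\nu_0$, and
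\begin{enumerate}[(i)]
\item $\Psi_1$ has the parameter $2C_0\eps$, and at $\nu_0$ the gauge $C_0\omega_{\nu_0}(0)e^{S+1}\min(1,e^{-D})$;
\item $\Psi_2$ has the parameter $2C_0\eps+C_0\pi^2\omega_{\nu_0}(S)$, and at $\nu_0$ the gauge $\min(1,e^{-D})$.
\end{enumerate}
\end{lem}

\begin{proof}
We first show that every weight of the form \eqref{E:Psi} is comparable to a plurisubharmonic function. Put
\[
\psi_n=n\eps\log\Big(1+\frac1{ny_*}\Big)+C_*\sum_{\nu=\{j,l\}}\ \sup_{\xi\in\R,\ T\ge0}\omega_\nu(|\xi|+T)\frac{|\Im\tanh((s_\nu-\xi)/4)|^2}{y_*+e^{-T}(y_j+y_l)+1/n}.
\]
These functions are continuous and plurisubharmonic, they increase with $n$, and $\psi_n-n\eps\log(1/y_*)$ is bounded on $U_1$. Let $\lambda=\log((y_j+y_l)/y_*)$. By \eqref{E:tanh}, the limit of the fraction as $n\to\infty$ is comparable to $e^{-u}G_\nu^2/y_*$, where $u=|\Re s_\nu-\xi|+(\lambda-T)^+$. Since $|\xi|+T\ge D_\nu-u$, \eqref{E:Gauge} gives $\omega_\nu(|\xi|+T)e^{-u}\le\omega_\nu(D_\nu)$. Equality holds for $\xi=\Re s_\nu$ and $T=\lambda$. Hence $\Psi\le\lim\psi_n\le C_0\Psi$ for suitable absolute constants $C_*$ and $C_0$.

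Let $\rho=\min(1,(S+1-D_{\nu_0})^+)$. This function is locally Lipschitz and $|\dbar\rho|\le C/y_*$. Form $\Psi_0$ from $\Psi$ by doubling $\eps$ and replacing $\omega_{\nu_0}$ with the gauge $\omega_{\nu_0}(S)\min(1,e^{S+1-D})$. Where $S\le D_{\nu_0}\le S+1$ we have $\Psi_0\ge\Psi+\eps/y_*$, and so
\[
\int_{U_r}|p\,\dbar\rho|^2e^{-2\Psi_0}\le C\|p\|_\Psi^2 .
\]
Let $\psi_n$ be the functions constructed above for $\Psi_0$. By dominated convergence, for some $n$ the same estimate holds with $\psi_n$ in place of $\Psi_0$ and $2C$ in place of $C$. By (a) we can solve $\dbar u=p\,\dbar\rho$ with $\int|u|^2e^{-2\psi_n}\le C\|p\|_\Psi^2$. Then $y_*^{n\eps}u\in L^2(U_r)$ and $\|u\|_{C_0\Psi_0}\le C\|p\|_\Psi$.

Put $p_1=\rho p-u$ and $p_2=(1-\rho)p+u$. The estimates follow because $C_0\Psi_0\le\min(\Psi_1,\Psi_2)$ everywhere, while $\Psi\le\Psi_1$ where $\rho\ne0$ and $\Psi\le\Psi_2$ where $\rho\ne1$.
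\end{proof}

\subsection{Proof of the local estimate}

\begin{proof}[Proof of Proposition \ref{P:Local}]
We use induction on the number of gauges which are not exponential. Suppose first that there are none, and let $\|p\|_\Psi\le1$. We have $|\nabla\Psi|\le C/y_*^2$. The mean value inequality on polydisks of radius $cy_*^2$ therefore gives $|p|\le Cy_*^{-2d}e^\Psi$ on $\D^d\cap\supp\chi$. By \eqref{E:tanh}, on this set
\[
\log|p|\le C+\frac{8\eps}\delta+A_0\sum_{j<l}\frac{|\Im t_{jl}|^2}{\delta_j+\delta_l},
\]
where $A_0$ depends only on the gauges.

The function $\Pi_\chi p$ is a sum of $2^d$ terms. In each of them, the variables in some set $J$ are integrated against $\dbar\chi_j(\zeta_j)/(z_j-\zeta_j)$, and the other variables carry the factors $\chi_j(z_j)$. By \eqref{E:Flat}, the integration absorbs every contribution to the last bound which involves an index in $J$. For $j,l\notin J$ we may assume that $|w_j|,|w_l|<r$, and then
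\[
|\Im t_{jl}|\le\log^+|\varphi_{jl}|+\log^+|\varphi_{lj}|+4Lr .
\]
Consequently there is $A$, depending only on $A_0$ and $d$, such that for every $L$
\[
\log|\Pi_\chi p|\le C+\frac{8\eps+AL^2r^2}\delta+A\sum_{j\ne l}\frac{(\log^+|\varphi_{jl}|)^2}{\delta_j+\delta_l}\quad\text{on }\D^d .
\]
Take $L$ corresponding to $A'=16(16A+1)^2$ in \eqref{E:Test}. Then take $\eps$ and $r_0$ so small that Lemma \ref{L:Expand} applies.

Suppose now that $\omega_{\nu_0}$ is not exponential, and consider the weights $\Psi_1$ and $\Psi_2$ of Lemma \ref{L:Split}. The induction hypothesis applies to the gauges of both. Those of $\Psi_2$ do not depend on $S$. Let $\eps_2$ be the number which the hypothesis provides for them, and choose $S$ with $C_0\pi^2\omega_{\nu_0}(S)\le\eps_2/2$. This fixes the gauges of $\Psi_1$, for which the hypothesis provides $\eps_1$. The proposition follows if $2C_0\eps\le\min(\eps_1,\eps_2/2)$ and $r_0$ is the smaller of the two radii.
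\end{proof}

\section{Symbols which are small on prescribed boxes}\label{S:Symbols}

This section contains the two constructions needed for the necessity of \eqref{E:Test}.

\subsection{Construction of the symbols}
Let $d=2$ and fix $\tau\in\T^2$. The function
\begin{equation}\label{E:m0}
m_0=\exp\Big(\frac{-i}{\sqrt{w_1}\sqrt{w_2}}\Big)
\end{equation}
is bounded by $1$. On the part of the torus where $x_1x_2<0$ we have $\log|m_0|=-|x_1x_2|^{-1/2}$. Powers of $m_0$ will handle boxes whose distance to $\tau$ is at most a multiple of their size. For the other boxes we need a symbol which is small near a curve passing through all of them.

\begin{prop}\label{P:Symbol}
Let $N_n\to\infty$ and $L_n\to\infty$, and let $Q_n\subset\T^2$ be a product of two arcs of length $O(1/N_n)$. Let $\Phi_n=\max(\log^+|\varphi_{12}|,\log^+|\varphi_{21}|)$, formed with $L=L_n$. Then there is a non-zero $m\in H^\infty(\D^2)$ with $\|m\|_\infty\le1$ such that, along a subsequence,
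\[
\operatorname*{ess\,sup}_{Q_n}\big(N_n\Phi_n+\log|m|\big)\le o(N_n).
\]
\end{prop}

\begin{proof}
We have $\Phi_n\le1$, and $\Phi_n=0$ where $x_1x_2>0$. If the essential supremum of $\Phi_n$ on $Q_n$ tends to $0$, take $m=1$. Otherwise, along a subsequence, $Q_n$ contains a point at which $\Phi_n\ge c$. These points tend to $\tau$, since $L_n\to\infty$. By \eqref{E:tanh} their coordinates have opposite signs and comparable moduli. After passing to a subsequence and possibly interchanging the variables, we may write them as $(x_1,x_2)=(a_n,-b_n)$, where $a_n,b_n>0$ and $a_n/b_n\to\lambda\in(0,\infty)$.

If $N_nb_n$ is bounded, then $|x_1|,|x_2|\le C/N_n$ on $Q_n$, and a power of $m_0$ will do. So assume that $N_nb_n\to\infty$. For some $K$, the points of $Q_n$ satisfy $|x_1-a_n|\le K/N_n$ and $x_2\in I_n=\{x:|x+b_n|\le K/N_n\}$. We will find an analytic $g:\Hp\to\Hp$ which, along a subsequence, extends continuously to $I_n$ and satisfies
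\begin{equation}\label{E:g}
\Im g\ge1/N_n,\qquad|g+a_n|\le C/N_n\qquad\text{on }I_n .
\end{equation}
Then $m=\exp\big(-iM/(w_1+g(w_2))\big)$ satisfies $\log|m|\le-N_n$ on $Q_n$ for a large constant $M$.

The functions
\[
\gamma_n(w)=\frac{2b_nw}{2b_n+w},\qquad\beta_n(w)=\frac1{\pi N_n}\int_{|x+b_n|\le2K/N_n}\Big(\frac1{x-w}-\frac1x\Big)dx
\]
map $\Hp$ into $\Hp$, and they tend to $0$ uniformly outside each neighbourhood of the origin. For large $n$ they are analytic near $0$, real on $\R$ there, and vanish at $0$. We have $\gamma_n'(0)=1$, $\gamma_n(-b_n)=-2b_n$ and $\beta_n'(0)\to0$. On $I_n$ we have $|\gamma_n'|\le16$, $\Im\beta_n=1/N_n$ and $|\beta_n|\le C/N_n$.

We construct $g$ as a sum of terms $\kappa_n\gamma_n+\beta_n$ over a subsequence. Let $g_0$ be the sum of the terms chosen so far, initially $0$, and suppose that $g_0'(0)<\lambda$. Put
\[
\kappa_n=\frac{g_0(-b_n)+a_n}{2b_n}\longrightarrow\frac{\lambda-g_0'(0)}2>0,\qquad g_1=g_0+\kappa_n\gamma_n+\beta_n .
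\]
For large $n$ we have $g_1'(0)<\lambda$, $0<\kappa_n\le\lambda$, and $|g_0'|\le\lambda$ on $I_n$. Since $g_0+\kappa_n\gamma_n$ takes the value $-a_n$ at $-b_n$, the function $g_1$ satisfies \eqref{E:g} on $I_n$, with a constant independent of the step. At the $q$-th step we take $n$ so large that, in addition, the new term is at most $2^{-q}/N_{n'}$ on $\{|w|\ge b_{n'}/2\}$ for every index $n'$ chosen earlier. The series then converges, and its sum satisfies \eqref{E:g}.
\end{proof}

\subsection{A concentrated polynomial}

\begin{lem}\label{L:Kernel}
Given $\eta,B>0$ there is $K$ such that, for all large $N$, some trigonometric polynomial $P$ of degree at most $\eta N^2$ satisfies
\[
0\le P\le1,\qquad\widehat P(0)\ge N^{-3},\qquad P(\zeta)\le e^{-BN}\ \text{ for }|\zeta-1|\ge K/N .
\]
\end{lem}

\begin{proof}
Let $M=\lfloor\eta N\rfloor$ and $P=|(1+\zeta+\dots+\zeta^{M-1})/M|^{2\lfloor N\rfloor}$. The base of this power is at most $2/(M|\zeta-1|)$. Also $1=P(1)\le(2\eta N^2+1)\widehat P(0)$.
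\end{proof}

\section{Proof of the main theorems}\label{S:Proofs}

\subsection{From the test condition to the common range}

\begin{proof}[Proof of sufficiency in Theorem \ref{T:A}]
Let $m$ be non-zero, with $\|m\|_\infty\le1$. For $\tau\in\T^d$ let $\omega$ be the gauge of Proposition \ref{P:Growth}, and apply Proposition \ref{P:Local} with all $\omega_\nu=\omega$. Choose $r=r(\tau)\le r_0$ with $\omega(\log(1/r))\le\eps$. Then $V\le\Psi$ on $U_r$. Hence $|\ip{\Pi_\chi p}f|\le C\|mp\|_2$ for all polynomials $p$, whenever $\chi$ is a cutoff with $|w|<r$ on its support.

The open sets $\{|w|<r(\tau)\}$ cover $\T^d$. Take a finite partition of unity by cutoffs, each supported in one of these sets. Then $p=\sum\Pi_\chi p$ for every polynomial $p$, and \eqref{E:Range} follows.
\end{proof}

\subsection{From the common range to the test condition}

\begin{proof}[Proof of necessity in Theorem \ref{T:A}]
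Let $f\in\Ra$, and suppose that the condition fails for some $\tau$ and $A$. For each $n$, with $L=n$, there are then $\alpha$ and $k$ which obey the constraint in \eqref{E:Test} and satisfy
\[
|\ip{z^\alpha\varphi^k}f|>ne^{-N/n},\qquad N=\sqrt{|\alpha|}.
\]
Since $|\varphi^k|\le e^{BN}$ with $B=d^2\sqrt A$, we have $N\to\infty$. Along a subsequence there are $\eta>0$ and a non-empty set $J$ such that $\alpha_j\ge2\eta N^2$ for $j\in J$ and $\alpha_j=o(N^2)$ for $j\notin J$. Then $k_{jl}=o(N)$ unless both $j$ and $l$ lie in $J$.

Let $P$ be as in Lemma \ref{L:Kernel}. For $\xi\in\T^J$ put $P_\xi=\prod_{j\in J}P(\conj{\xi_j}z_j)$. Let $\beta_j=\lfloor\eta N^2\rfloor$ for $j\in J$ and $\beta_j=0$ otherwise. Then $p=z^{\alpha-\beta}P_\xi\varphi^k$ belongs to $H^\infty$. The average of $P_\xi$ over $\xi$ is a constant not smaller than $N^{-3d}$, so we can choose $\xi$ with
\begin{equation}\label{E:Large}
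|\ip{z^\beta p}f|\ge e^{-o(N)} .
\end{equation}
Outside the box $\{|z_j-\xi_j|\le K/N,\ j\in J\}$ of $\T^d$ we have $|p|\le1$. On this box
\[
\log|p|\le o(N)+2\sqrt A\,N\sum_{j,l\in J,\ j<l}\max(\log^+|\varphi_{jl}|,\log^+|\varphi_{lj}|).
\]
Apply Proposition \ref{P:Symbol} successively to the pairs in $J$. Let $m$ be the product of the resulting symbols, raised to an integer power larger than $2\sqrt A$. Along a subsequence, $\|mp\|_2\le e^{o(N)}$. Since $|\beta|\ge cN^2$, Proposition \ref{P:Gain} gives $|\ip{z^\beta p}f|\le e^{-cN+o(N)}$. This contradicts \eqref{E:Large}.
\end{proof}

\subsection{Conditions on the Taylor coefficients}

\begin{lem}\label{L:Isolated}
Let $f\in\Ra$ and $\eta>0$. Consider a sequence of multi-indices with $|\alpha|\to\infty$ and $\alpha^*\ge2\eta|\alpha|$. Suppose that, for each of them, $\widehat f(\beta)=0$ whenever $\beta\ne\alpha$ and $|\beta_j-\alpha_j|\le\alpha_j/2$ for all $j$. Then $\widehat f(\alpha)=O(e^{-B\sqrt{|\alpha|}})$ along the sequence, for every $B>0$.
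\end{lem}

\begin{proof}
We may assume that $\alpha_1,\alpha_2\ge2\eta|\alpha|$. Put $N=\sqrt{|\alpha|}$, $\tau=(1,\dots,1)$, $J=\{1,2\}$ and $\xi=(e^{4iK/N},e^{-4iK/N})$, and let $P_\xi$ be as above. On the box around $\xi$ we have $x_1x_2<0$ and $|x_1|,|x_2|\le C/N$. So a fixed power $m$ of the function \eqref{E:m0} satisfies $|mP_\xi|\le e^{-BN}$ on the torus. By \eqref{E:Range},
\[
N^{-6}|\widehat f(\alpha)|\le|\ip{z^\alpha P_\xi}f|\le Ce^{-BN}.
\]
Since $B$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}]
Assume (ii), and let $|\widehat f(\alpha)|\le\gamma_\alpha$. Expanding $\varphi^k$, we get $|\ip{z^\alpha\varphi^k}f|\le e^{|k|}\sum_\beta\gamma_{\alpha+\beta}$. Under the constraint in \eqref{E:Test} we have $|k|\le d^2\sqrt{A\alpha^*}$. Since $(\alpha+\beta)^*\ge\alpha^*$, the estimate \eqref{E:Test} follows, and so $f\in\Ra$.

Assume (i). By Proposition \ref{P:Gain} with $m=1$, we have $\gamma_\alpha\le Ce^{-2c\sqrt{|\alpha|}}$ for some $c>0$. If (ii) fails for this $c$, then for some $A$ there are infinitely many $\alpha$ with $\gamma_\alpha\ge\exp(-c\sqrt{|\alpha|}-A\sqrt{\alpha^*})$. The two bounds force $\alpha^*\asymp|\alpha|$ for all but finitely many of them. Select a sequence of these multi-indices along which $|\alpha|$ at least triples at each step. By Lemma \ref{L:Isolated}, the sum of the corresponding terms $\gamma_\alpha z^\alpha$ is not in $\Ra$. This contradicts (i).
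\end{proof}

\begin{proof}[Proof of the Corollary]
Apply Proposition \ref{P:Growth} at the points $\tau$ of the diagonal of $\T^d$. All the $G_\nu$ vanish on the diagonal of $\D^d$, so by compactness $V(\lambda,\dots,\lambda)=o(1/(1-|\lambda|))$ as $|\lambda|\to1$. If $\|mp\|_2\le1$ and $q(\lambda)=p(\lambda,\dots,\lambda)$, Cauchy's estimates now give $|\widehat q(n)|\le Ce^{\sqrt n/2}$. For $f=\sum e^{-\sqrt{|\alpha|}}z^\alpha$ we have $\ip pf=\sum e^{-\sqrt n}\widehat q(n)$, and hence $f\in\Ra$.

Let $f_1$ be the sum of the terms of $f$ with $\alpha=(3^n,3^n,0,\dots,0)$. By Lemma \ref{L:Isolated} we have $f_1\notin\Ra$, and so $f-2f_1\notin\Ra$. Finally, let $g(\lambda)=\sum_n\exp(-3^{n/2})\lambda^{3^n}$. Both $g(z_1)$ and $g(z_2)$ lie in $\Ra$ by Theorem \ref{T:B}. By Lemma \ref{L:Isolated}, their product does not.
\end{proof}

\subsection{Cyclic symbols}

\begin{proof}[Proof of Theorem \ref{T:C}]
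Outer functions of one variable are cyclic, so Proposition \ref{P:Gain} with $m=1$ gives $\Ra_c\subset\Ge$.

Conversely, let $m$ be cyclic with $\|m\|_\infty\le1$. The inequality of Lemma \ref{L:PW} extends from the functions $mp$ to the constant $1$. Hence $a_m(1,\dots,1)=0$ for every $\tau$. We claim that the function $v$ in \eqref{E:v} is $o(1/\delta)$ as $\delta\to0$. If not, then $\delta(z^n)v(z^n)\ge b>0$ for a sequence tending to a boundary point $\zeta$ of $\D^d$. Choose $\tau\in\T^d$ with $\tau_j=\zeta_j$ whenever $|\zeta_j|=1$. For fixed $z$,
\[
\liminf_n\frac{\kappa(z^n,z)}{\delta(z^n)}\ge\min_j\frac{1-|z_j|^2}{|\tau_j-z_j|^2}=\min_j\Im W_j .
\]
By \eqref{E:v} we get $a_m(1,\dots,1)\ge cb$, a contradiction.

Thus $V=o(1/\delta)$. By Cauchy's estimates, $|\widehat p(\alpha)|\le C_\eps e^{\eps\sqrt{|\alpha|}}\|mp\|_2$ for every $\eps>0$. So every $f\in\Ge$ satisfies \eqref{E:Range}.
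\end{proof}

\section{Further comments and remarks}\label{S:Final}

We close with two questions which the results above leave open.

\subsection{Multipliers of the common range}
On the disk the common range is an algebra. Davis and McCarthy showed in \cite{dm} that it consists of the functions which multiply every non-extreme de Branges-Rovnyak space into itself. For $d\ge2$ the common range is not an algebra. Which functions multiply $\Ra$ into itself?

\subsection{Other tube domains}
The functions $\varphi_{jl}$ detect whether the displacement from $\tau$ lies outside the double cone $[0,\infty)^d\cup(-\infty,0]^d$. Every bounded symmetric domain of tube type carries a field of such cones on its Shilov boundary. Is the common range on these domains described by an analogue of \eqref{E:Test}? The proof of Proposition \ref{P:Growth} uses the product structure and does not carry over as it stands.

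\begin{thebibliography}{99}

\bibitem{abate} M. Abate, \textit{The Julia-Wolff-Carath\'eodory theorem in polydisks}, J. Anal. Math. 74 (1998), 275--306.

\bibitem{amy} J. Agler, J. E. McCarthy and N. J. Young, \textit{A Carath\'eodory theorem for the bidisk via Hilbert space methods}, Math. Ann. 352 (2012), 581--624.

\bibitem{ahmr} A. Aleman, M. Hartz, J. E. McCarthy and S. Richter, \textit{The common range of co-analytic Toeplitz operators on the Drury-Arveson space}, arXiv:2105.01110.

\bibitem{dm} B. M. Davis and J. E. McCarthy, \textit{Multipliers of de Branges spaces}, Michigan Math. J. 38 (1991), 225--240.

\bibitem{dynkin} E. M. Dyn'kin, \textit{The pseudoanalytic extension}, J. Anal. Math. 60 (1993), 45--70.

\bibitem{helson} H. Helson, \textit{Large analytic functions. II}, in: Analysis and Partial Differential Equations, Lecture Notes in Pure and Appl. Math. 122, Dekker, New York, 1990, 217--220.

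\bibitem{hormander} L. H\"ormander, \textit{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, Amsterdam, 1990.

\bibitem{km} B. Korenblum and J. E. McCarthy, \textit{The range of Toeplitz operators on the ball}, Rev. Mat. Iberoam. 12 (1996), 47--61. See also arXiv:math/9309202.

\bibitem{ms} B. Malman and D. Seco, \textit{Universal multipliers for Sub-Hardy Hilbert spaces}, arXiv:2410.13438.

\bibitem{mccarthy} J. E. McCarthy, \textit{Common range of co-analytic Toeplitz operators}, J. Amer. Math. Soc. 3 (1990), 793--799.

\bibitem{nawrocki} M. Nawrocki, \textit{Multipliers, linear functionals and the Fr\'echet envelope of the Smirnov class $N_*(\mathbb U^n)$}, Trans. Amer. Math. Soc. 322 (1990), 493--506.

\bibitem{ot} T. Ohsawa and K. Takegoshi, \textit{On the extension of $L^2$ holomorphic functions}, Math. Z. 195 (1987), 197--204.

\bibitem{yanagihara} N. Yanagihara, \textit{Multipliers and linear functionals for the class $N^+$}, Trans. Amer. Math. Soc. 180 (1973), 449--461.

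\end{thebibliography}

\end{document}
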